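\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ff}{\mathfrak f}
\newcommand{\e}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\tN}{\widetilde N}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
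\newcommand{\Area}{\operatorname{Area}}

\title{\bf Homology groups and a Weyl law for Dirac-harmonic maps between surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct invariants from the space of Dirac-harmonic maps from a closed spin surface of positive genus to a closed oriented surface. The target may be negatively curved or, if the degree is nonzero, any non-flat surface of positive genus. The invariants are homology groups filtered by the action. We compute them in terms of symmetric products of the domain, show that their spectral values are actions of Dirac-harmonic maps, and prove a Weyl law for these values. The construction rests on a compactness theorem that assumes no bound on the energy of the spinor.
\end{abstract}

\section{Introduction}

Dirac-harmonic maps were introduced by Chen, Jost, Li and Wang \cite{CJLW2} as a geometric counterpart of the supersymmetric nonlinear sigma model. They are the critical points of the conformally invariant action
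\[
L(\phi,\psi)=E(\phi)+\int_M\langle\psi,\slashed D\psi\rangle,\qquad E(\phi)=\int_M|d\phi|^2,
\]
where $\phi$ maps a spin surface $M$ to a Riemannian manifold $N$ and $\psi$ is a spinor with values in $\phi^{-1}TN$. One aim of the theory, stated for instance by M.~Zhu \cite{Z}, is to extract invariants from the solution spaces, as one does for pseudoholomorphic curves. Compactness modulo bubbles is known for a fixed domain \cite{CJLW1,Za}, and the loss of energy at Neveu--Schwarz nodes was determined in \cite{Z}. These results assume a bound on $\int|\psi|^4$. The action of a solution is just $E(\phi)$, however, so a variational construction provides no such bound. Moreover, $L$ is strongly indefinite and violates the Palais--Smale condition.

The closest homology theory that we know of is that of Isobe and Maalaoui \cite{IM}. It concerns a superquadratic perturbation of $L$ with the circle as domain, and its groups vanish. Even the existence of \emph{coupled} solutions on closed domains, those for which $\phi$ is not harmonic, was posed as a question by Ammann \cite{Am}. It was settled recently by B\'ek\'esi \cite{Be} and by Jost and J.~Zhu \cite{JZ1,JZ2}, who determined which homotopy classes of maps from tori to surfaces contain them.

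In this paper we construct and compute invariants when the target is a surface. Let $M$ be a closed Riemann surface of genus $g\ge1$ with a spin structure. Let $N$ be a closed oriented Riemannian surface of genus at least one, with Gauss curvature $\kappa$. Let $\ff$ be a homotopy class of maps $M\to N$, of degree $d$. After reversing the orientation of $N$ if necessary, $d\chi(N)\le0$. We assume throughout that
\begin{equation}\label{H}
\text{\emph{the set $\{\kappa=0\}$ has a neighborhood containing the image of no map in $\ff$.}}
\end{equation}
This holds for every class if $\kappa<0$, and for every non-flat metric if $d\ne0$. It also holds if $0$ is a regular value of $\kappa$ and the image of $\pi_1(M)$ is not cyclic.

As $TN$ is a complex line bundle, $\Sigma M\otimes_\C\phi^{-1}TN$ is a parallel, $\slashed D$-invariant summand of $\Sigma M\otimes_\R\phi^{-1}TN$. We take $\psi=\psi^++\psi^-$ in this summand. The action is invariant under $(\psi^+,\psi^-)\mapsto(t\psi^+,\bar t^{-1}\psi^-)$, $t\in\C^*$. By a \emph{solution} we mean a $\C^*$-orbit of Dirac-harmonic maps $(\phi,\psi)$ with $\phi\in\ff$ and $\psi^+\not\equiv0$. The spinor $\psi^+$ is then a holomorphic section of a line bundle of degree
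\[
k=g-1-|d\chi(N)|.
\]
There are thus no solutions if $k<0$ (cf.\ \cite{Ya,CJSZ}), and we assume $k\ge0$.

The index and the nondegeneracy of a solution are defined in Section 2. If $d\chi(N)\ne0$, the pairs $(\phi,\C\psi^+)$ with $\slashed D\psi^+=0$ form a manifold, the solutions are the critical points of $E$ on it, and the two notions have their usual meaning. We first prove compactness with no hypothesis on the size of the spinors.

\begin{theorem}\label{thm1}
Let $(\phi_n,\psi_n)$ be solutions with bounded action and with index bounded from above. After acting by suitable elements of $\C^*$, a subsequence converges in $C^\infty$ to a solution. If $d\chi(N)\neq0$, the bound on the index is not needed.
\end{theorem}

Let $\Spec\subset[0,\infty)$ be the set of actions of solutions; it has measure zero. Let $\cM$ be the space of maps in $\ff$, which is homotopy equivalent to a point, a circle or $N$. Let $\tX$ be the $\Z^{2g}$-covering of the symmetric product $\Sym^kM$ induced by the Abel--Jacobi map.

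\begin{theorem}\label{thm2}
There are finitely generated abelian groups $DH_q^\Lambda$, for $q\ge0$ and $\Lambda\in\R\setminus\Spec$, and compatible homomorphisms $DH_q^\Lambda\to DH_q^{\Lambda'}$ for $\Lambda<\Lambda'$, with the following properties.
\begin{itemize}
\item[(i)] The groups vanish for $\Lambda<0$. The map $DH_q^\Lambda\to DH_q^{\Lambda'}$ is surjective if no solution of index $\le q$ has its action in $(\Lambda,\Lambda')$, and bijective if the same holds for index $\le q+1$.
\item[(ii)] Suppose that the solutions of action $<\Lambda$ and index $\le q+1$ are nondegenerate. Then they are finite in number, and they form a basis of a chain complex, graded by the index, whose homology in degrees $j\le q$ is $DH_j^\Lambda$.
\item[(iii)] The limit $DH_*=\varinjlim DH_*^\Lambda$ is naturally isomorphic to $H_*(\cM\times\tX;\Z)$. Up to isomorphism it is therefore independent of the conformal structure, the spin structure and the metric of $N$.
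\end{itemize}
\end{theorem}

The filtration gives numerical invariants, which do depend on the geometry. Let $n(\Lambda)$ be the rank of the image of $DH_k^\Lambda$ in $DH_k$, and put
\[
\lambda_j=\inf\{\Lambda\notin\Spec:\ n(\Lambda)\ge j\},\qquad j=1,2,\dots
\]
Their growth is governed by an isoperimetric constant of the universal cover $\tN$,
\begin{equation}\label{defI}
I=\inf_\gamma\ \frac{\ell(\gamma)}{\big|\int_{D_\gamma}\kappa\,dA\big|}.
\end{equation}
Here $\gamma$ runs through the closed Lipschitz curves in $\tN$, $\ell$ denotes length, and $D_\gamma$ is any singular disc bounded by $\gamma$. One has $0<I<\infty$, and $I=1$ if $\kappa\equiv-1$.

\begin{theorem}[Weyl law]\label{thm3}
Every $\lambda_j$ is the action of a solution of index at most $k$. As $\Lambda\to\infty$ and $j\to\infty$,
\begin{equation}\label{weyl}
n(\Lambda)\sim\binom{2g-2}{k}\frac1{g!}\Big(\frac{\Lambda}{4\pi I^2}\Big)^{g},
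\qquad
\lambda_j\sim4\pi I^2\left(g!\,j\Big/\binom{2g-2}{k}\right)^{1/g}.
\end{equation}
\end{theorem}

The leading term does not depend on the conformal or spin structure of $M$, and for a hyperbolic target it is purely topological. The theorem is analogous to the Weyl laws for embedded contact homology \cite{CHR} and for the volume spectrum \cite{LMN}. It has the following consequences.

\begin{corollary}\label{cor1}
For every $\eta>0$ and all large $\Lambda$, there is a solution of index $\le k$ with action in $[\Lambda,(1+\eta)\Lambda]$. If $k=0$, or if the solutions of index $\le k+1$ are nondegenerate, then the number of solutions of index $\le k$ and action $<\Lambda$ is at least
\[
(1+o(1))\binom{2g-2}{k}\frac1{g!}\Big(\frac{\Lambda}{4\pi I^2}\Big)^{g}.
\]
If $\kappa<0$, every solution of action larger than $\inf_\ff E$ is coupled.
\end{corollary}

\begin{corollary}\label{cor2}
Suppose that $\chi(N)<0$. Then
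\[
\lim_{j\to\infty}\frac{\lambda_j}{j^{1/g}}\le\frac{2\Area(N)}{|\chi(N)|}\left(g!\Big/\binom{2g-2}{k}\right)^{1/g},
\]
with equality if and only if $N$ has constant curvature.
\end{corollary}

Our starting point is that the spinor enters the equation for $\phi$ only through a Lagrange multiplier for the harmonic part of the pulled-back connection. For tori this is the method of Jost and Zhu \cite{JZ2}, who minimize $E$ with prescribed harmonic part. In higher genus the constraint is described by the Abel--Jacobi map. We bound the multiplier by the index, with an argument modelled on the Goh condition of sub-Riemannian geometry \cite{AS}. We then replace the penalized energy by a functional with the same critical points that satisfies the Palais--Smale condition. Finally we show that the constraint can be met by continuous families of maps whose energy is asymptotically optimal.

We do not treat the sphere or targets of higher dimension, where bubbles have to be taken into account. Nor do we prove that nondegeneracy is generic; it is used only in Theorem \ref{thm2}(ii) and in the count of Corollary \ref{cor1}.

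The paper is organized as follows. Section 2 rewrites the equations in terms of the multiplier. Theorem \ref{thm1} is proved in Section 3, and the groups $DH^\Lambda_*$ are constructed in Section 4. Section 5 contains the construction of maps satisfying the constraint. In Section 6 we compute the homology and prove the Weyl law.

\section{Notations and preliminaries}

Fix a conformal metric on $M$ and an isometric embedding $N\subset\R^K$. From now on $\cM$ is the component $\ff$ of the complete Hilbert manifold $W^{2,2}(M,N)$. Since $N$ is aspherical, $\cM$ is an Eilenberg--MacLane space for the centralizer of the image of $\pi_1(M)$ \cite{Go}. This gives the three homotopy types mentioned above.

We write $\tau(\phi)$ for the tension field, $E(\phi,U)$ for the energy on $U$, and $(\cdot,\cdot)$, $\|\cdot\|$ for $L^2$ products and norms. Let $\cH\cong\R^{2g}$ be the space of real harmonic one-forms on $M$ and $\Pi$ the orthogonal projection onto it. Let $\Gamma\subset\cH$ be the lattice of forms with periods in $2\pi\Z$.

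Put $\Omega=\kappa\,dA$. Its lift to $\tN$ has a bounded primitive $\Theta$. Indeed, $\Omega$ is exact if $N$ is a torus. Otherwise it is cohomologous to a multiple of the hyperbolic area form, and $y^{-2}dx\wedge dy=d(y^{-1}dx)$. Hence $I>0$. By \eqref{H}, $\kappa\not\equiv0$, so $I<\infty$.

Fix a smooth map $\phi_0\in\ff$. For a homotopy $\Phi$ from $\phi_0$ to $\phi$, define
\[
A_\Phi=\int_0^1\Omega(\partial_t\Phi_t,d\Phi_t)\,dt,\qquad P(\phi)=\Pi A_\Phi\in\cH .
\]
We call $P(\phi)$ the \emph{flux} of $\phi$.

\begin{lemma}\label{lemP}
The flux is a well-defined smooth map $P:\cM\to\cH$, with $dP(\xi)=\Pi\,\Omega(\xi,d\phi)$, and
\begin{equation}\label{fluxbound}
I\,\|P(\phi)\|\le E(\phi)^{1/2}+E(\phi_0)^{1/2}.
\end{equation}
Let $\phi$ and $\phi'$ agree outside a compact subset of an open disc $\Delta\subset M$. If $\phi'^*\Omega-\phi^*\Omega=d\nu$ with $\nu$ compactly supported in $\Delta$, then
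\begin{equation}\label{fluxlocal}
P(\phi')-P(\phi)=\Pi\nu .
\end{equation}
In particular, with $C$ independent of $\Delta$,
\begin{equation}\label{fluxL1}
\|P(\phi')-P(\phi)\|\le C\int_\Delta(|d\phi|+|d\phi'|).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be smooth and let $c$ be a closed curve in $M$. Running $m$ times through $c$, we obtain from $\Phi$ a rectangle in $\tN$ over which $\Omega$ has integral $\pm m\int_cA_\Phi$. Two of its sides have lengths $m\ell(\phi\circ c)$ and $m\ell(\phi_0\circ c)$. The lengths of the other two do not depend on $m$. Letting $m\to\infty$ in \eqref{defI} gives
\[
I\,\Big|\int_cA_\Phi\Big|\le\ell(\phi\circ c)+\ell(\phi_0\circ c).
\]
If $\beta\in\cH$ has integer periods, then $\beta=df$ with $f:M\to\R/\Z$. We apply the inequality to the regular level curves of $f$. By the coarea formula,
\[
I\,\Big|\int_MA_\Phi\wedge\beta\Big|\le\int_M(|d\phi|+|d\phi_0|)|\beta|\le\big(E(\phi)^{1/2}+E(\phi_0)^{1/2}\big)\|\beta\|.
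\]
The real multiples of such $\beta$ are dense in $\cH$, so $\Pi A_\Phi$ obeys \eqref{fluxbound}. Applied to the iterates of a closed homotopy, this bound shows that $\Pi A_\Phi=0$ when $\Phi$ is closed. Thus $P$ is well defined on smooth maps.

For $\phi$ uniformly close to a smooth map $\phi_1$, use the geodesic homotopy from $\phi_1$ to $\phi$. Then $P(\phi)-P(\phi_1)$ is $\Pi$ applied to an expression that is smooth in $(z,\phi(z))$ and affine in $d\phi(z)$. Hence $P$ extends smoothly to $\cM$, with the stated differential.

Since $\pi_2(N)=0$, the maps $\phi$ and $\phi'$ are joined by a homotopy that is stationary outside a compact subset of $\Delta$. Its form $A$ is compactly supported in $\Delta$, and $dA=\phi'^*\Omega-\phi^*\Omega$. So $A-\nu$ is exact, which is \eqref{fluxlocal}. For \eqref{fluxL1}, take $\nu=\tilde\phi'^*\Theta-\tilde\phi^*\Theta$, where the lifts to $\tN$ agree near $\partial\Delta$.
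\end{proof}

We turn to the spinors. The spin structure is a holomorphic line bundle $S=\Sigma^+M$ with $S^2=K_M$. The Levi-Civita connection makes $T_\phi=\phi^{-1}TN$ a holomorphic line bundle of degree $d\chi(N)$. On positive spinors, $\slashed D$ is a constant multiple of the operator $\bar\partial_\phi$ of $S\otimes T_\phi$. Put $a=\psi^+$. The hermitian metrics identify $\psi^-$, conjugate-linearly, with a section $b$ of $S\otimes T_\phi^{-1}$ for which
\begin{equation}\label{action}
L(\phi,\psi)=E(\phi)+\operatorname{Re}\int_M i\,\bar\partial_\phi a\wedge b .
\end{equation}
The group $\C^*$ acts by $(a,b)\mapsto(ta,t^{-1}b)$.

The curvature of $TN$ is $-i\Omega$. Parallel transport along $\Phi$ therefore identifies $\bar\partial_\phi$ with $\bar\partial_{\phi_0}-iA_\Phi^{0,1}$. For $v\in\cH$, let $\mathcal L_v$ be $S\otimes T_{\phi_0}$ with the holomorphic structure $\bar\partial_{\phi_0}-iv^{0,1}$. The form $(A_\Phi-\Pi A_\Phi)^{0,1}$ is $\bar\partial$-exact, so
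\begin{equation}\label{bundle}
S\otimes T_\phi\cong\mathcal L_{P(\phi)} .
\end{equation}
The map $v\mapsto\mathcal L_v$ is the universal covering of $\operatorname{Pic}^k(M)$, with group $\Gamma$. Set $X=\Sym^kM$ and
\[
\tX=\{(D,v)\in X\times\cH:\ \mathcal O(D)\cong\mathcal L_v\},\qquad u(D,v)=v .
\]
Then $\tX$ is a $\Gamma$-covering of the compact manifold $X$, and we give it a lifted metric. The map $u:\tX\to\cH$ is smooth, equivariant and proper. If $k=0$, then $\tX$ is a translate of $\Gamma$.

For $0\le\e\le1$ define, on $\cM\times\tX\times\cH$,
\[
\cA_\e(\phi,x,\alpha)=E(\phi)+(\alpha,P(\phi)-u(x))-\tfrac\e4\|\alpha\|^2 .
\]
Its critical points satisfy
\begin{equation}\label{EL}
2\tau(\phi)+i\kappa(\phi)\,d\phi(\alpha^\sharp)=0,\qquad du_x^*\alpha=0,\qquad P(\phi)-u(x)=\tfrac\e2\alpha ,
\end{equation}
and the critical value is $E(\phi)+\frac\e4\|\alpha\|^2$. Since $\phi\in W^{2,2}$, the first equation and elliptic regularity show that $\phi$ is smooth.

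\begin{lemma}\label{lemdict}
The solutions correspond bijectively to the critical points of $\cA_0$, by
\[
x=(\operatorname{div}a,P(\phi)),\qquad *\alpha=\operatorname{Re}(ab).
\]
The action of a solution is the corresponding critical value.
\end{lemma}

\begin{proof}
Vary \eqref{action}, moving $a$ and $b$ by parallel transport when $\phi$ varies. We find that $(\phi,\psi)$ is Dirac-harmonic if and only if $a$ and $b$ are holomorphic and
\[
dE(\xi)+\int_M\Omega(\xi,d\phi)\wedge\operatorname{Re}(ab)=0\quad\text{for all }\xi .
\]
Here $ab$ is a holomorphic one-form, and the last condition is the first equation in \eqref{EL}. By \eqref{bundle}, a nonzero holomorphic $a$, up to scale, is the same as a point $x=(D,v)$ with $u(x)=P(\phi)$.

Every $\alpha\in\cH$ satisfies $*\alpha=\operatorname{Re}\omega$ for a unique holomorphic one-form $\omega$, and $(v,\alpha)=\operatorname{Re}\int v^{0,1}\wedge\omega$. The image of the differential of the Abel--Jacobi map at $D$ is the annihilator of $H^0(K_M(-D))$ \cite[Ch.~IV, \S1]{ACGH}. So $du_x^*\alpha=0$ if and only if $b=\omega/a$ is holomorphic.
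\end{proof}

Along the pointwise geodesics $\exp_\phi(t\xi)$, the second derivative of $E+(\alpha,P)$ is
\begin{equation}\label{Q}
Q(\xi)=2\int_M\Big(|\nabla\xi|^2-\sum_j\langle R^N(\xi,\phi_j)\phi_j,\xi\rangle\Big)
+\int_M\Big(\Omega(\xi,\nabla_{\alpha^\sharp}\xi)+(\nabla_\xi\Omega)(\xi,d\phi(\alpha^\sharp))\Big),
\end{equation}
where $\phi_j=d\phi(e_j)$ for an orthonormal frame $e_j$. The Hessian of $\cA_\e$ is thus a self-adjoint operator with compact resolvent, and it is bounded from below.

\begin{definition}
The \emph{index} of a critical point of $\cA_\e$ is the number of negative eigenvalues of its Hessian, minus $2g$. The point is \emph{nondegenerate} if the Hessian has no kernel. For $\e=0$ this defines the index and the nondegeneracy of a solution.
\end{definition}

Where $P-u$ is a submersion, these are the usual notions for $E$ restricted to $\{P=u\}$. If $d\chi(N)\ne0$, then $P$ itself is a submersion. Indeed, $\kappa(\phi)d\phi(\alpha^\sharp)=0$ with $\alpha\neq0$ would force $\phi^*\Omega=0$, whereas $\int\phi^*\Omega=2\pi d\chi(N)$.

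For $\e>0$, maximizing in $\alpha$ gives the \emph{penalized energy} on $\cB=\cM\times\tX$,
\[
F_\e(\phi,x)=E(\phi)+\e^{-1}\|P(\phi)-u(x)\|^2 .
\]
Its critical points and critical values are those of $\cA_\e$. Completing the square in the Hessian shows that its Morse index is the index defined above, and that the nullities agree.

\begin{lemma}\label{lemsard}
For each $\e\in[0,1]$, the critical values of $\cA_\e$ form a set of measure zero.
\end{lemma}

\begin{proof}
Near a critical point, the $L^2$-gradient is a smooth map from a $W^{2,2}$-chart to $L^2$ with Fredholm derivative. By the Lyapunov--Schmidt reduction, the nearby critical points lie on a finite-dimensional smooth submanifold. They are critical for the restriction of $\cA_\e$, to which Sard's theorem applies. Countably many such neighborhoods cover the critical set.
\end{proof}

\section{Compactness under a bound on the action}

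In this section we prove Theorem \ref{thm1}, in a form that is uniform in $\e$. We begin with two lemmas on maps.

\begin{lemma}\label{lemH2}
If $\phi\in\cM$ and $E(\phi)\le\Lambda$, then $\|\phi\|_{W^{2,2}}^2\le C(\Lambda)(1+\|\tau(\phi)\|^2)$.
\end{lemma}

\begin{proof}
By the small energy estimate \cite{SU,DT}, there are $\e_0,r_0>0$ such that, for $r\le r_0$, the bound $E(\phi,B_{2r})\le\e_0$ implies
\begin{equation}\label{epsreg}
\int_{B_r}|\nabla^2\phi|^2\le Cr^{-2}E(\phi,B_{2r})+C\int_{B_{2r}}|\tau(\phi)|^2 .
\end{equation}
Let $r(\phi)$ be the largest $r\le r_0$ such that all discs of radius $2r$ carry energy at most $\e_0$. By a covering argument it suffices to show that $r(\phi)^{-2}\le C(\Lambda)(1+\|\tau(\phi)\|^2)$.

If this fails, there are maps $\phi_n$ such that $r_n=r(\phi_n)$ satisfies $r_n^2(1+\|\tau(\phi_n)\|^2)\to0$. Rescale by $r_n$ about the center of a disc of radius $2r_n$ and energy $\e_0$. The rescaled tension fields tend to zero in $L^2$. By \eqref{epsreg}, a subsequence converges in $W^{1,2}_{loc}$ to a nonconstant harmonic map $\R^2\to N$ of finite energy. It extends to a harmonic sphere \cite{SU}, which is weakly conformal and hence holomorphic or antiholomorphic. This is impossible, because $N$ has positive genus.
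\end{proof}

\begin{lemma}\label{lemweak}
Let smooth maps $\phi_n\in\ff$ converge weakly in $W^{1,2}$ to $\phi$. Then $\int\phi^*\Omega=2\pi d\chi(N)$, and $\kappa\circ\phi$ is nonzero on a set of positive measure.
\end{lemma}

\begin{proof}
We use the standard arguments of \cite{ScU,SY}. By the Poincar\'e inequality in dimension two, the mollifications of $\phi$ are uniformly close to its essential image. Projecting them to $N$ gives smooth maps $\phi'_n$, which converge to $\phi$ strongly in $W^{1,2}$ and eventually take values in any given neighborhood of the essential image.

By Fubini's theorem, there is a triangulation of $M$ on whose one-skeleton $\phi_n-\phi_n'\to0$ uniformly along a subsequence. As $N$ is aspherical, $\phi'_n\in\ff$ for these $n$, once they are large. The first claim follows from strong convergence, and the second from \eqref{H}.
\end{proof}

\begin{proposition}\label{procpt}
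Given $\Lambda$ and $q$, the set of all $(\e,\phi,x,\alpha)$ such that $0\le\e\le1$ and $(\phi,x,\alpha)$ is a critical point of $\cA_\e$ of value $\le\Lambda$ and index $\le q$ is compact in the $C^\infty$ topology. If $d\chi(N)\ne0$, this also holds without the restriction on the index.
\end{proposition}

\begin{proof}
Take a sequence $(\e_n,\phi_n,x_n,\alpha_n)$ in this set. Then $E(\phi_n)\le\Lambda$ and $\|P(\phi_n)-u(x_n)\|^2\le\Lambda$. By \eqref{fluxbound}, the $x_n$ stay in a compact set.

If the $\alpha_n$ are bounded, then \eqref{EL} bounds $\tau(\phi_n)$ in $L^2$. Lemma \ref{lemH2} and elliptic regularity give a smoothly convergent subsequence. The index is lower semicontinuous, so the limit belongs to the set.

It remains to exclude $\|\alpha_n\|\to\infty$. Passing to a subsequence, $\alpha_n/\|\alpha_n\|\to\hat\alpha\ne0$, and $\phi_n\to\phi$ weakly in $W^{1,2}$ and almost everywhere. By Lemma \ref{lemweak}, there is a smooth vector field $V$ on $N$ such that $w=(\kappa|V|^2)\circ\phi$ does not change sign and is nonzero on a set of positive measure. The zeros of $\hat\alpha$ are isolated. So for any $m$ we can choose disjoint discs $\Delta_1,\dots,\Delta_m\subset M$ and real functions $\eta_j\in C_c^\infty(\Delta_j)$ with
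\[
c_j=\int w\,\eta_j^2|\hat\alpha|^2\ne0 .
\]
Write $\hat\alpha=d\theta_j$ on $\Delta_j$, and for $t\in\R$ set
\[
\xi_{j,n}=\eta_je^{it\theta_j}\,V\circ\phi_n .
\]
For any vector $Y$ on $M$,
\[
\Omega(\xi_{j,n},\nabla_Y\xi_{j,n})=t\,\eta_j^2\,(\kappa|V|^2)(\phi_n)\,\hat\alpha(Y)+\eta_j^2\,\Omega(V,\nabla_{d\phi_n(Y)}V).
\]
Let $Q_n$ be the form \eqref{Q} at $(\phi_n,\alpha_n)$. For fixed $t$, its first integral stays bounded on $\xi_{j,n}$. Therefore
\[
\limsup_{n\to\infty}\|\alpha_n\|^{-1}Q_n(\xi_{j,n})\le t\,c_j+C\Lambda^{1/2},
\]
with $C$ independent of $t$. The $c_j$ all have the same sign, so we can choose $t$ to make every right-hand side negative. The supports are disjoint. Hence, for large $n$, the Hessian of $\cA_{\e_n}$ is negative definite on a space of dimension $m$. For $m>q+2g$ this contradicts the bound on the index.

If $d\chi(N)\ne0$, we argue without the index. Test the first equation of \eqref{EL} with $fV\circ\phi_n$, for an arbitrary smooth function $f$ on $M$ and vector field $V$ on $N$, and divide by $\|\alpha_n\|$. In the limit, $\kappa(\phi)d\phi(\hat\alpha^\sharp)=0$ almost everywhere. Then $\phi^*\Omega=0$, contrary to Lemma \ref{lemweak}.
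\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lemdict} and Proposition \ref{procpt}, we may assume that $\phi_n\to\phi$ smoothly and that the one-forms $a_nb_n$ converge. Identify $T_{\phi_n}$ with $T_\phi$ by parallel transport, and normalize $\|a_n\|=1$. By elliptic estimates, a subsequence of the $a_n$ converges to a holomorphic section $a\ne0$.

If the $b_n$ were unbounded, a subsequence of $b_n/\|b_n\|$ would converge to a holomorphic section $b\neq0$ with $ab=0$, which is impossible. So a subsequence of the $b_n$ converges as well.
\end{proof}

\begin{remark}
The bound on the index cannot be dropped in general. Suppose that $S$ has a holomorphic section $s\neq0$. A constant map together with $(a,b)=(s,ts)$, $t\in\R$, is a solution of action zero, and $ab$ is unbounded as $t\to\infty$.
\end{remark}

\section{Morse theory for the penalized energy}

In this section we define the groups $DH_q^\Lambda$ and prove parts (i) and (ii) of Theorem \ref{thm2}.

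Fix $\e\in(0,1]$ and write $F=F_\e$. With $\alpha=2\e^{-1}(P(\phi)-u(x))$, the $L^2$-gradient of $F$ is
\[
G=\big(-2\tau(\phi)-i\kappa(\phi)d\phi(\alpha^\sharp),\ -du_x^*\alpha\big)\in L^2(T_\phi)\oplus T_x\tX .
\]
It depends smoothly on $(\phi,x)\in\cB$. Let $H=\nabla G$ be its derivative with respect to the Levi-Civita connections of $N$ and $\tX$. This operator is symmetric, and for $\zeta=(\xi,\dot x)$,
\begin{equation}\label{hess}
(H\zeta,\zeta)=Q(\xi)-(\alpha,\nabla^2u(\dot x,\dot x))+2\e^{-1}\|dP(\xi)-du(\dot x)\|^2 .
\end{equation}
Since $F$ does not control the $W^{2,2}$ norm, we replace it by the smooth functional
\[
F^\delta=F+\delta\log(1+\|G\|^2),\qquad\delta>0 .
\]

\begin{lemma}\label{lemreg}
Given $\Lambda$, there is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. The functional $F^\delta$ satisfies the Palais--Smale condition on $\{F^\delta\le\Lambda\}$. Its critical points there are exactly those of $F$ in $\{F\le\Lambda\}$, with the same values, indices and nullities, and its Hessians at these points are Fredholm.
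\end{lemma}

\begin{proof}
On $\{F\le\Lambda\}$ the quantities $E(\phi)$, $\alpha$ and $x$ are bounded. We use the inequality $\|f\|_{L^4}^2\le C\|f\|\,\|f\|_{W^{1,2}}$. Together with Lemma \ref{lemH2} it gives
\[
\|d\phi\|_{L^4}^4\le C(1+\|\tau(\phi)\|^2)\le C(1+\|G\|^2).
\]
Applied to $|\xi|$, it gives
\[
\int|d\phi|^2|\xi|^2\le C\|d\phi\|_{L^4}^2\|\xi\|\,(\|\nabla\xi\|+\|\xi\|).
\]
By \eqref{Q}, \eqref{hess} and Young's inequality, there is therefore $C_1=C_1(\Lambda,\e)$ such that
\begin{equation}\label{semib}
(H\zeta,\zeta)\ge\|\nabla\xi\|^2-C_1(1+\|G\|^2)\|\zeta\|^2\quad\text{on }\{F\le\Lambda\}.
\end{equation}
Now
\[
dF^\delta(\zeta)=(G,(1+cH)\zeta),\qquad c=\frac{2\delta}{1+\|G\|^2}.
\]
Take $\delta_0=1/(4C_1)$. Then \eqref{semib} yields
\begin{equation}\label{coerc}
((1+cH)\zeta,\zeta)\ge c\|\nabla\xi\|^2+\tfrac12\|\zeta\|^2 .
\end{equation}

On $\{F^\delta\le\Lambda\}$ the norm $\|G\|$ is bounded. So $\phi$ is bounded in $W^{2,2}$ and $c$ is bounded away from zero. By \eqref{coerc}, the equation $(1+cH)\zeta=G$ has a weak solution with $\|\zeta\|_{W^{1,2}}\le C\|G\|$. Viewing $\xi$ as an $\R^K$-valued function, we obtain from this equation
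\[
|\Delta\xi|\le C\big(|G|+(1+|d\phi|)(|d\xi|+\|\zeta\|)+(1+|d\phi|^2+|\Delta\phi|)|\xi|\big).
\]
The right-hand side is in $L^{4/3}$, so $\xi\in W^{2,4/3}\subset W^{1,4}\cap L^\infty$. It is then in $L^2$, and $\|\zeta\|_{W^{2,2}}\le C\|G\|$. Since $dF^\delta(\zeta)=\|G\|^2$, we conclude that
\[
\|G\|\le C\|dF^\delta\|\quad\text{on }\{F^\delta\le\Lambda\}.
\]

Thus the critical points of $F^\delta$ are the zeros of $G$, and there $F^\delta=F$. Along a Palais--Smale sequence $G\to0$, and a subsequence converges in $W^{1,4}\times\tX$. The formula for $G$ then shows that $\Delta\phi_n$ converges in $L^2$, so the subsequence converges in $\cB$.

At a critical point the Hessian of $F^\delta$ is the form $(H\zeta,\zeta)+2\delta\|H\zeta\|^2$. It is Fredholm on $W^{2,2}$ because $H$ is elliptic. By \eqref{coerc}, every eigenvalue $\mu$ of $H$ satisfies $1+2\delta\mu\ge\frac12$. So $\mu+2\delta\mu^2$ has the sign of $\mu$.
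\end{proof}

The next lemma allows us to vary the parameters $\delta$ and $\e$. Homology is taken with integer coefficients unless stated otherwise.

\begin{lemma}\label{leminter}
Let $f_s$, $0<s\le s_0$, be nonnegative continuous functions on a space, monotone in $s$, with $f_s\le\max(s/s',s'/s)f_{s'}$ for all $s,s'$. Let $J$ be an open interval such that $\{f_s<\Lambda\}\subset\{f_s<\Lambda'\}$ induces an isomorphism on $H_q$ for all $s$ and all $\Lambda<\Lambda'$ in $J$. Then, for fixed $\Lambda\in J$, the inclusions among the sets $\{f_s<\Lambda\}$ induce isomorphisms on $H_q$.
\end{lemma}

\begin{proof}
We may assume $\Lambda>0$. It suffices to treat $f_s\le f_{s'}\le\theta f_s$, with $\theta>1$ so close to $1$ that $\Lambda/\theta$ and $\theta\Lambda$ lie in $J$. In the chain
\[
\{f_s<\Lambda/\theta\}\subset\{f_{s'}<\Lambda\}\subset\{f_s<\Lambda\}\subset\{f_{s'}<\theta\Lambda\},
\]
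both composites of two consecutive inclusions induce isomorphisms. Hence so does the middle inclusion.
\end{proof}

Put $\cB_\e^\Lambda=\{F_\e<\Lambda\}$.

\begin{proposition}\label{promorse}
Let $\Lambda<\Lambda'$ be regular values of $F_\e$. Then $H_*(\cB_\e^{\Lambda'},\cB_\e^\Lambda)$ is the homology of a finitely generated free chain complex. If the critical points of index $\le q$ with values in $(\Lambda,\Lambda')$ are nondegenerate, they may be taken as a basis in degrees $\le q$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lemreg} at the level $\Lambda'+1$. The critical points below this level form a compact set. So there is an interval about $\Lambda$ that contains no critical value of any $F^\delta$, $\delta\le\delta_0$. By the deformation lemma and Lemma \ref{leminter}, the inclusions among the sets $\{F^\delta<\Lambda\}$ are isomorphisms on homology. These sets are open, and they increase to $\cB_\e^\Lambda$ as $\delta\to0$. The same holds for $\Lambda'$. We may therefore replace $F_\e$ by $F^{\delta_0}$.

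We now use the theorem of Marino and Prodi \cite{MP}, see also \cite[Ch.~I]{Ch}. It states that a smooth Palais--Smale functional on a Hilbert manifold, with Fredholm Hessians on a compact isolated part of its critical set, has arbitrarily $C^2$-small perturbations, supported arbitrarily near that part, which are again Palais--Smale and have only finitely many critical points there, all nondegenerate. By Palais' theorem \cite{Pa}, the relative homology is then computed by a complex with one generator for each critical point, in the degree given by its index.

Under the last hypothesis, the critical points of index $\le q$ are finitely many and isolated. We perturb only near the remaining ones. These form a compact set on which the index exceeds $q$. For a small perturbation, the new critical points also have index larger than $q$.
\end{proof}

By Lemma \ref{lemsard}, any level can be approached from below by regular values. Taking direct limits, we obtain the following consequence. If $F_\e$ has no critical point of index $\le q$ with value in an open interval $J$, then
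\begin{equation}\label{vanish}
H_j(\cB_\e^{\Lambda'},\cB_\e^\Lambda)=0\quad\text{for }j\le q\text{ and all }\Lambda<\Lambda'\text{ in }J .
\end{equation}

Now let $\Lambda\notin\Spec$ and $q\ge0$. By Proposition \ref{procpt}, there are an open interval $J\ni\Lambda$ and $\e_1>0$ such that no $F_\e$ with $\e\le\e_1$ has a critical point of index $\le q+1$ and value in $J$. By \eqref{vanish} and Lemma \ref{leminter}, the inclusions $\cB_{\e'}^\Lambda\subset\cB_\e^\Lambda$ induce isomorphisms on $H_q$ for $\e'<\e\le\e_1$.

\begin{definition}
For $\Lambda\notin\Spec$ we set $DH_q^\Lambda=\varprojlim_{\e\to0}H_q(\cB_\e^\Lambda)$. The maps $DH_q^\Lambda\to DH_q^{\Lambda'}$ are induced by the inclusions.
\end{definition}

Thus $DH_q^\Lambda=H_q(\cB_\e^\Lambda)$ for all small $\e$. A change of $\phi_0$ translates $P$ and $u$ by the same vector, and $E$ and the norm of $\cH$ are conformally invariant. So the groups do not depend on these auxiliary choices.

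\begin{proof}[Proof of Theorem \ref{thm2}(i) and (ii)]
We may replace $\Lambda$ by a regular value of $F_\e$ in $J$ without changing the homology in degrees $\le q$. Since $\cB_\e^{-1}$ is empty, Proposition \ref{promorse} shows that $DH^\Lambda_q$ is finitely generated.

Suppose that no solution of index $\le q$ has its action in $[\Lambda,\Lambda']$. By Proposition \ref{procpt}, for small $\e$ the functional $F_\e$ has no critical point of index $\le q$ with value in a slightly larger interval. Part (i) follows from \eqref{vanish} and the exact sequence of the pair.

In (ii), the solutions in question are isolated and form a compact set, so they are finite in number. By the implicit function theorem, each of them continues for small $\e$ to a locally unique critical point of $\cA_\e$, which is nondegenerate and has the same index. By Proposition \ref{procpt}, for small $\e$ there is no other critical point of $F_\e$ of index $\le q+1$ and value $\le\Lambda$. Now apply Proposition \ref{promorse}.
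\end{proof}

\begin{remark}
Without nondegeneracy, the proof shows that $DH_q^\Lambda$ is still computed by a finite complex whose generators, in degrees $\le q+1$, lie arbitrarily close to solutions.
\end{remark}

\section{Maps with prescribed flux}

In this section we change the flux of a map by a prescribed amount, continuously and with control of the energy. The basic piece is the following family of maps.

\begin{lemma}\label{lemY}
There are a constant $\varrho>0$ and a smooth family of maps $Y_{y,c}:\R^2\to N$, with parameters $y\in N$ and $c\in\R^2$, such that:
\begin{itemize}
\item[(1)] $Y_{y,c}(z)=y$ for $|z|\ge\frac12$, and $|dY_{y,c}|\le C(1+|c|)$;
\item[(2)] $Y_{y,c}^*\Omega=d(f_y\,c\cdot dz)$, where $f_y$ is a radial function supported in $\{|z|<\frac12\}$ with $\int f_y=\varrho$.
\end{itemize}
This family is homotopic to the family of constant maps $y$ through families satisfying (1).
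\end{lemma}

\begin{proof}
Choose $y_0$ with $\kappa(y_0)\ne0$. There is an embedding $\iota$ of a small disc in $\C$ into $N$ with $\iota(0)=y_0$, such that $\iota^*\Omega$ is the standard area form. Cover $N$ by finitely many small discs $V_j$, and take smooth functions $\sigma_j$ supported in $V_j$ with $\sum\sigma_j^2=1$. Choose smooth maps $\pi_j:[0,1]\times N\to N$ with $\pi_j(0,y)=y$ for all $y$, and $\pi_j(1,y)=y_0$ for $y\in V_j$.

Let $\vartheta_j:\R^2\to[0,1]$ be radial cutoff functions supported in disjoint annuli inside $\{|z|<\frac12\}$. Let $\rho_j$ be small radial bump functions supported in the interior of $\{\vartheta_j=1\}$, with $\int\rho_j^2=2\varrho$ for every $j$.

Start with the map equal to $\pi_j(\vartheta_j(z),y)$ on the $j$-th annulus and to $y$ elsewhere. It has rank at most one. If $y\in V_j$, it equals $y_0$ near the support of $\rho_j$, and there we replace it by
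\[
\iota\big(\sigma_j(y)\rho_j(z)e^{ic\cdot z}\big).
\]
This defines $Y_{y,c}$, and (2) holds with $f_y=\frac12\sum\sigma_j(y)^2\rho_j^2$. For the homotopy, first scale the $\rho_j$ to zero and then the $\vartheta_j$.
\end{proof}

Choose points $p_1,\dots,p_m\in M$ such that no nonzero form in $\cH$ vanishes at all of them. Take conformal coordinates $z$ centered at these points, whose closed unit discs are disjoint. For $0<r\le1$, let $U_r$ be the union of the discs $\{|z|<r\}$.

\begin{proposition}\label{proR}
There is a continuous map $(0,1]\times\cM\times\cH\to\cM$, written $(r,\phi,w)\mapsto R_r(\phi,w)$, such that
\begin{align}
P(R_r(\phi,w))&=P(\phi)+w,\label{R1}\\
E(R_r(\phi,w))&\le E(\phi)+C\big(1+E(\phi,U_r)+r^{-2}\|w\|^2\big).\label{R2}
\end{align}
For each $r$ there is a homotopy $h_t:\cM\to\cM$ from the identity to $R_r(\cdot,0)$ with
\begin{equation}\label{R3}
E(h_t\phi)\le C(1+E(\phi)),\qquad\|P(h_t\phi)-P(\phi)\|^2\le Cr^2(1+E(\phi)).
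\end{equation}
The constant $C$ is independent of $r$, $t$, $\phi$ and $w$.
\end{proposition}

\begin{proof}
We first make $\phi$ constant near the points $p_i$. For this step we use an auxiliary metric of constant curvature $0$ or $-1$ on $N$, whose energy is comparable to $E$. On one of the discs of $U_r$, lift $\phi$ to $\tilde\phi$. Let $\tilde y\in\tN$ be its barycenter, the minimum point of $y\mapsto\int\dist(\tilde\phi(z),y)^2dz$. Compare with the points $y=\tilde\phi(z')$, average over $z'$, and integrate along segments. This gives
\begin{equation}\label{poinc}
\int_{|z|<r}\dist(\tilde\phi,\tilde y)^2dz\le Cr^2\int_{|z|<r}|d\tilde\phi|^2dz .
\end{equation}
Let $\eta:\R^2\to[0,1]$ be smooth, with $\eta=0$ for $|z|\le\frac12$ and $\eta=1$ for $|z|\ge\frac34$. On each disc, replace $\phi$ by the projection to $N$ of
\[
\exp_{\tilde y}\big((1-t+t\eta(z/r))\exp_{\tilde y}^{-1}\tilde\phi(z)\big),\qquad0\le t\le1 .
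\]
The resulting map $\phi^t$ does not depend on the lifts and is continuous in $(r,t,\phi)$. Radial contractions of $\tN$ do not increase distances, so \eqref{poinc} gives $E(\phi^t,U_r)\le CE(\phi,U_r)$. By \eqref{fluxL1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{hole}
\|P(\phi^1)-P(\phi)\|\le Cr\,E(\phi,U_r)^{1/2}.
\end{equation}

The map $\phi^1$ has a constant value $y_i$ on the disc $\{|z|\le r/2\}$ about $p_i$. Given $c=(c_1,\dots,c_m)\in\R^{2m}$, replace it there by $Y_{y_i,c_i}(z/r)$. This adds energy at most $C(1+|c|^2)$. The coefficients of a form $\alpha\in\cH$ are harmonic functions of $z$. By \eqref{fluxlocal} and the mean value property, the change of flux has inner product
\[
\sum_i\frac1r\int f_{y_i}(z/r)\,c_i\cdot\alpha(z)\,dz=r\varrho\sum_ic_i\cdot\alpha(p_i)
\]
with $\alpha$. So the flux changes by exactly $rTc$, where $T:\R^{2m}\to\cH$ is a fixed linear map. It is surjective by the choice of the $p_i$. Let $T'$ be a linear right inverse, and define $R_r(\phi,w)$ by taking
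\[
c=r^{-1}T'\big(w+P(\phi)-P(\phi^1)\big).
\]
Then \eqref{R1} holds. By \eqref{hole}, $|c|\le C(r^{-1}\|w\|+E(\phi,U_r)^{1/2})$, which gives \eqref{R2}.

The homotopy $h_t$ consists of $\phi^t$, followed by the homotopy of Lemma \ref{lemY}. Its maps agree with $\phi$ outside a compact subset of $U_r$ and have energy at most $C(1+E(\phi,U_r))$ in $U_r$. So \eqref{R3} follows from \eqref{fluxL1}.
\end{proof}

We can now show that \eqref{fluxbound} is asymptotically sharp, even for continuous families.

\begin{proposition}\label{prosec}
For every $I'>I$ there are a continuous map $s:\cH\to\cM$ and a constant $C'$ such that
\[
P(s(v))=v,\qquad E(s(v))\le I'^2\|v\|^2+C' .
\]
\end{proposition}

\begin{proof}
Fix $I<I_1<I'$. Take a nearly optimal curve in \eqref{defI}, parametrize it with constant speed and smooth it. This gives $\gamma:\R/2\pi\Z\to\tN$ with
\[
A=\int_\gamma\Theta>0,\qquad2\pi|\gamma'|\le I_1A .
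\]
Extend $\gamma$ smoothly to the closed unit disc and project to $N$; call the result $\Psi$. Write $\Psi^*\Omega=d\nu$. After adding an exact form, $\nu$ restricts to $\frac A{2\pi}d\theta$ on the unit circle.

Let $\mu>0$ be small. Below, $C$ is independent of $\mu$ and $v$, and $C_\mu$ is independent of $v$. Choose the interior $\Delta$ of an embedded closed disc in $M$ and a function $\eta\in C_c^\infty(\Delta)$, $0\le\eta\le1$, such that $M\setminus\{\eta=1\}$ has area less than $\mu$. Choose a smooth $\phi_1\in\ff$ equal to $\Psi(0)$ on $\Delta$. For $v\in\cH$, let $\theta_v$ be a primitive of $v$ on $\Delta$, depending linearly on $v$. Define
\[
\zeta_v=\eta\,e^{2\pi i\theta_v/A},\qquad\phi_v=\Psi\circ\zeta_v\ \text{ on }\Delta,\qquad\phi_v=\phi_1\ \text{ on }M\setminus\Delta .
\]

On $\{\eta=1\}$ we have $d\eta=0$, so that $|d\phi_v|\le I_1|v|$ and $\zeta_v^*\nu=v$. Everywhere, $|d\phi_v|+|\zeta_v^*\nu|\le C\|v\|+C_\mu$. By \eqref{fluxlocal}, $P(\phi_v)=P(\phi_1)+\Pi\zeta_v^*\nu$. With $r=\mu^{1/2}$ we obtain
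\begin{align*}
E(\phi_v)&\le(I_1^2+C\mu)\|v\|^2+C_\mu,\\
E(\phi_v,U_r)&\le C\mu\|v\|^2+C_\mu,\\
\|v-P(\phi_v)\|&\le C\mu\|v\|+C_\mu .
\end{align*}
Set $s(v)=R_r(\phi_v,v-P(\phi_v))$. Then $P(s(v))=v$, and \eqref{R2} gives $E(s(v))\le(I_1^2+C\mu)\|v\|^2+C_\mu$. It remains to choose $\mu$ small.
\end{proof}

\section{The homology and its spectrum}

We now combine the results of the previous sections to finish the proofs of the main theorems.

\begin{proof}[Proof of Theorem \ref{thm2}(iii)]
The inclusions $\cB_\e^\Lambda\subset\cB$ define a homomorphism $DH_q\to H_q(\cB)$. Let
\[
Z=\{P=u\}\subset\cB,\qquad\cR(\phi,x)=\big(R_1(\phi,u(x)-P(\phi)),x\big)\in Z .
\]
We claim that for each $\Lambda>0$ there is $\Lambda^+>\Lambda$, \emph{independent of $\e\in(0,1]$}, with the following two properties. The map $\cR$ sends $\cB_1^\Lambda$ into $Z\cap\{E<\Lambda^+\}$. Its restriction to $\cB_\e^\Lambda$ is homotopic, within $\cB_\e^{\Lambda^+}$, to the inclusion.

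The first property follows from \eqref{R2}. For the second, keep $x$ fixed, put $r=\e^{1/2}$ and $w=u(x)-P(\phi)$, and note that $\|w\|^2<\e\Lambda$. Move $\phi$ along the following three paths:
\[
h_t\phi\quad(0\le t\le1),\qquad R_\rho(\phi,0)\quad(r\le\rho\le1),\qquad R_1(\phi,tw)\quad(0\le t\le1).
\]
By Proposition \ref{proR}, along all of them
\[
E\le C(1+\Lambda),\qquad\|P-u\|^2\le C\e(1+\Lambda).
\]
This proves the claim. We may take $\Lambda^+\notin\Spec$.

A cycle $z$ in $\cB$ lies in some $\cB_1^\Lambda$, and it is homologous to $\cR z$. The latter lies in $\cB_\e^{\Lambda^+}$ for every $\e$, so it defines an element of $DH_q^{\Lambda^+}$. Thus $DH_q\to H_q(\cB)$ is surjective.

Suppose that $(z_\e)_{0<\e\le1}\in DH_q^\Lambda$ maps to zero in $H_q(\cB)$. After increasing $\Lambda$, we may assume that $z_1=0$ in $H_q(\cB_1^\Lambda)$. Then, in $H_q(\cB_\e^{\Lambda^+})$,
\[
z_\e=\cR_*z_\e=\cR_*z_1=0\quad\text{for every }\e .
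\]
So the element vanishes in $DH_q^{\Lambda^+}$, and the map is injective.
\end{proof}

For the Weyl law we need the growth of the homology of $\tX$. Lift a triangulation of $X$ to $\tX$, and let $\tX_R$ be the union of the closed simplices on which $\|u\|\le R$. For some constant $C$,
\[
\{\|u\|\le R-C\}\subset\tX_R\subset\{\|u\|\le R\}.
\]
The intersection form on $\cH$ is unimodular on the integral forms, and the Hodge star is an orthogonal complex structure compatible with it. So $\Gamma$ has covolume $(2\pi)^{2g}$, and the number of lattice points of norm at most $R$ is asymptotic to
\[
V(R)=\frac{\pi^gR^{2g}}{g!\,(2\pi)^{2g}}=\frac1{g!}\Big(\frac{R^2}{4\pi}\Big)^g .
\]
Put $\beta_k=\binom{2g-2}k$, and $\beta_j=0$ for $j\ne k$. These are the $L^2$-Betti numbers of $\tX$ (see \cite{BR}), and the next lemma is a case of approximation for amenable coverings (see \cite{DM}). We include the short proof.

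\begin{lemma}\label{lembetti}
Both the dimension of $H_j(\tX_R;\Q)$ and that of its image in $H_j(\tX;\Q)$ are equal to $(\beta_j+o(1))V(R)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We first show that the $\Q[\Gamma]$-module $H_j(\tX;\Q)$ has rank $\beta_j$. This is clear for $k=0$, so let $k\geq1$. The rank is the dimension of the homology of $X$ with coefficients in the rank-one local system over the fraction field of $\Q[\Gamma]$ defined by the covering.

The Abel--Jacobi map is additive. So this system pulls back to $M^k$ as the exterior tensor power of a nontrivial rank-one system $\mathbb L$ on $M$. The homology of $\mathbb L$ is concentrated in degree one, where it has dimension $2g-2$. By the K\"unneth formula and the transfer for the symmetric group, the twisted homology of $X$ is $\bigwedge^kH_1(M;\mathbb L)$, in degree $k$. This proves the assertion.

Let $c_j$ be the rank of the free $\Q[\Gamma]$-module of simplicial $j$-chains of $\tX$, and let $r_j$ be the rank of the boundary operator on it. Then $\beta_j=c_j-r_j-r_{j+1}$. If some elements of a $\Q[\Gamma]$-module are independent, all their translates are independent over $\Q$. Moreover, a fixed chain has $(1+o(1))V(R)$ translates supported in $\tX_R$.

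Apply this to $\beta_j$ cycles with independent classes. It follows that the image of $H_j(\tX_R;\Q)$ has dimension at least $(\beta_j-o(1))V(R)$. Next apply it to $r_j$ chains with independent boundaries. It follows that the boundary operator on the $j$-chains of $\tX_R$ has rank at least $(r_j-o(1))V(R)$, and likewise in degree $j+1$. Since $\tX_R$ has $(c_j+o(1))V(R)$ simplices of dimension $j$, we get $\dim H_j(\tX_R;\Q)\le(\beta_j+o(1))V(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2}(iii), $n(\Lambda)$ is the dimension of the image of $H_k(\cB_\e^\Lambda;\Q)$ in $H_k(\cM\times\tX;\Q)$, for small $\e$.

We may take $\e\Lambda\le1$. Then \eqref{fluxbound} gives $\cB_\e^\Lambda\subset\cM\times\tX_R$ with $R=\Lambda^{1/2}/I+C$. The space $\cM$ is connected and has finite Betti numbers. By the K\"unneth formula and Lemma \ref{lembetti},
\[
n(\Lambda)\le\dim H_k(\cM\times\tX_R;\Q)=(\beta_k+o(1))\,V(\Lambda^{1/2}/I).
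\]

Conversely, let $I'>I$, and take $s$ and $C'$ from Proposition \ref{prosec}. Define $R$ by $I'^2R^2+C'=\Lambda-1$. The map $x\mapsto(s(u(x)),x)$ sends $\tX_R$ into $Z\cap\{E<\Lambda\}$, and hence into every $\cB_\e^\Lambda$. Its composition with the projection to $\tX$ is the inclusion. By Lemma \ref{lembetti},
\[
n(\Lambda)\ge(\beta_k-o(1))\,V(\Lambda^{1/2}/I').
\]
Letting $I'\to I$ gives the first formula in \eqref{weyl}. As $\beta_k\geq1$, every $\lambda_j$ is finite, and the second formula follows by inversion.

By Proposition \ref{procpt}, the actions of the solutions of index $\le k$ form a closed set. Suppose that $\lambda_j$ lies outside it. Choose $\Lambda<\lambda_j<\Lambda'$ outside $\Spec$, with no such action between them. Theorem \ref{thm2}(i) gives $n(\Lambda)=n(\Lambda')$. This contradicts $n(\Lambda)<j\le n(\Lambda')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
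The first claim holds because $\lambda_j\to\infty$ and $\lambda_{j+1}/\lambda_j\to1$. In the nondegenerate case, Theorem \ref{thm2}(ii) gives at least $n(\Lambda)$ solutions of index $k$ and action $<\Lambda$.

If $k=0$, the construction splits over the components $\cM\times\{x\}$ of $\cB$, each of which contributes at most one to $n(\Lambda)$. By Theorem \ref{thm2}(i), applied to one component, a component that contributes contains a solution of index $\le0$ and action $<\Lambda$.

Finally, if $\kappa<0$, every harmonic map minimizes $E$ in its homotopy class \cite{Ha}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By \eqref{weyl}, we must show that $I^2\le\Area(N)/(2\pi|\chi(N)|)$, with equality only for constant curvature. This is a case of an inequality of Burns and Paternain \cite{BP}, and we recall the averaging argument.

Write the metric of $N$ as $e^{2f}$ times a hyperbolic metric. Let $\overline{e^f}$ be the mean of $e^f$ with respect to the hyperbolic area, whose total is $2\pi|\chi(N)|$. Apply \eqref{defI} to the hyperbolic circles of radius $R$ and average over their centers in $N$. The mean length is $2\pi\sinh R\cdot\overline{e^f}$. By Gauss--Bonnet, the mean enclosed curvature is $-2\pi(\cosh R-1)$. Letting $R\to\infty$ gives
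\[
I\le\overline{e^f}\le\Big(\frac{\Area(N)}{2\pi|\chi(N)|}\Big)^{1/2}.
\]
The second inequality is strict unless $f$ is constant. If $f$ is constant, then $\Omega$ has a primitive of norm $e^{-f}$ on $\tN$, so $I=e^f$ and equality holds.
\end{proof}

\begin{remark}
The coefficient $\binom{2g-2}k$ in the Weyl law is $|\chi(\Sym^kM)|$. Up to sign, it is also the Seiberg--Witten invariant of $M\times S^1$ for the spin$^c$ structure pulled back from $M$ with $\langle c_1,[M]\rangle=2d\chi(N)$, when $g\ge2$ (cf.\ \cite{MT}). For a hyperbolic target, Theorem \ref{thm3} thus recovers this number from the actions of Dirac-harmonic maps. We do not know how the individual values $\lambda_j$ behave when $M$ degenerates as in \cite{Z}.
\end{remark}

\end{document}
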